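\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator\USC{USC}
\DeclareMathOperator\LSC{LSC}

\title[Hessian eigenvalues and boundary blow-up]{Hessian eigenvalues, coercive Hamiltonians and boundary blow-up: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birindelli, Galise and Ishii proved that, for $p>1$ and $i<N$, no viscosity subsolution of $-\lambda_i(D^2u)+|Du|^p=C$ blows up at a boundary point with an interior sphere. We derive this theorem from one application of the definition of subsolution, with no symmetrization and no passage to the limit. The same argument allows the interior ball to be replaced by a flat disc of dimension $i+1$. We also give a short proof of their companion result, the ergodic dichotomy for $i=N$, which avoids the Bernstein-type gradient estimate and applies to every bounded continuous source term.
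\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the boundary behaviour of viscosity subsolutions and solutions of
\[
-\lambda_i(D^2u)+|Du|^p=f(x)\quad\text{in }\Omega\subset\R^N,
\]
where $p>1$ and $\lambda_i(X)$ is the $i$-th smallest eigenvalue of the symmetric matrix $X$.

When the principal part is the Laplacian and $p\le2$, Lasry and Lions \cite{LL} showed that exactly one constant can be added to $f$ so that a solution blowing up on $\partial\Omega$ exists. Porretta \cite{Por} showed that this solution describes the vanishing discount limit whenever the Dirichlet problem is not solvable; see \cite{BDL} for fully nonlinear versions. Birindelli, Galise and Ishii \cite{BGI} found that, among the operators $\lambda_i$, only $\lambda_N$ behaves in this way. Their main theorem is the following obstruction.

\begin{thm}[{\cite[Theorem 1.1]{BGI}}]\label{main}
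Let $p>1$, $1\le i<N$ and $C\in\R$. Let $\Omega\subset\R^N$ be open, and let $x_0\in\partial\Omega$ lie on the boundary of an open ball contained in $\Omega$. If $u\in\USC(\Omega)$ is a viscosity subsolution of
\begin{equation}\label{eq}
-\lambda_i(D^2u)+|Du|^p=C\quad\text{in }\Omega,
\end{equation}
then $u(x)$ does not tend to $+\infty$ as $x\to x_0$.
\end{thm}

The only earlier proof known to us is that of \cite[Section 4.1]{BGI}, which has two steps. First, $u$ is replaced by the supremum of its rotations. One checks that this supremum is upper semicontinuous, that it still blows up, and, by \cite[Lemma 4.2]{CIL}, that it is a subsolution. Second, radial subsolutions are bounded by a limit of singular barriers, or else by the Lipschitz regularity of subsolutions of the eikonal equation.

We prove Theorem \ref{main} by testing $u$ itself, once. From \cite{BGI} we keep the observation that on increasing radial functions the operator is bounded below by a coercive first order expression; a reduction of this kind already appears in \cite{BGR}. The difference is that our test function is built around a single point where $u$ is too large. This removes both the first step and the limit, and no result of viscosity theory is used. Since nothing is rotated, $\Omega$ need not even contain a full ball (Proposition \ref{disc}).

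\medskip
Direct testing also shortens the treatment of $i=N$. Write
\[
G[u]=-\lambda_N(D^2u)+|Du|^p
\]
and consider, for $\gamma\ge0$ and $c\in\R$, the problems
\begin{gather}
G[u]+\gamma u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{DP$_\gamma$}\label{DP}\\
G[v]=f+c\ \text{ in }\Omega,\qquad v=+\infty\ \text{ on }\partial\Omega.\tag{E$_c$}\label{E}
\end{gather}

\begin{thm}\label{dich}
Let $\Omega$ be a bounded $C^2$ domain, $p\in(1,2]$ and $f\in C(\Omega)\cap L^\infty(\Omega)$. For $\gamma>0$, let $u_\gamma\in C(\ol\Omega)$ be the solution of \eqref{DP} and put $m_\gamma=\|u_\gamma^-\|_\infty$.
\begin{enumerate}
\item[a)] If {\rm(DP$_0$)} has a bounded subsolution $\underline u\in\USC(\ol\Omega)$, then the $u_\gamma$ are uniformly bounded, and along some sequence $\gamma_n\to0^+$ they converge uniformly to a solution of {\rm(DP$_0$)}.
\item[b)] If {\rm(DP$_0$)} has no solution, then $m_\gamma\to+\infty$ as $\gamma\to0^+$. Along some sequence $\gamma_n\to0^+$ we have $\gamma_nu_{\gamma_n}\to-c$ and $u_{\gamma_n}+m_{\gamma_n}\to v$ locally uniformly in $\Omega$, where $c\ge0$ is a constant, $v$ solves \eqref{E} and $\min_\Omega v=0$.
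\end{enumerate}
\end{thm}

These are Theorems 5.2 and 5.4 of \cite{BGI}, except that b) is proved there for locally Lipschitz $f$. That hypothesis comes from a Bernstein-type gradient estimate, \cite[Proposition 2.7]{BGI}, modelled on \cite{AT}, whose proof takes several pages. We do not need this estimate. A comparison with cones shows that the functions $e^{-2(u_\gamma+m_\gamma)}$ are equi-Lipschitz up to the boundary. The two alternatives then correspond to their limit being positive or zero on $\partial\Omega$.

\subsection*{Structure of the paper}
The whole proof of Theorem \ref{main} is in Section \ref{proofmain}, and Section \ref{discs} extends it to discs. Section \ref{top}, which is independent of these, treats $\lambda_N$.

\subsection*{Notations and preliminaries}
We write $B_r(y)$ for the open ball, $B_r=B_r(0)$ and $s^\pm=\max\{\pm s,0\}$. Differential inequalities are meant in the viscosity sense, and boundary conditions pointwise. Thus $u\in\USC(\Omega)$ is a subsolution of \eqref{eq} if
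\[
-\lambda_i(D^2\varphi(\hat x))+|D\varphi(\hat x)|^p\le C
\]
whenever $\varphi$ is $C^2$ near $\hat x\in\Omega$ and $u-\varphi$ has a local maximum at $\hat x$.

At $x\ne0$, the Hessian of a radial function $\varphi(x)=\Phi(|x|)$ has the eigenvalue $\Phi''(|x|)$ in the direction of $x$ and the eigenvalue $\Phi'(|x|)/|x|$ on $x^\perp$. As $x^\perp$ has dimension $N-1$,
\begin{equation}\label{rad}
\lambda_i(D^2\varphi(x))\le\frac{\Phi'(|x|)}{|x|}\qquad\text{for }i<N.
\end{equation}

\section{The case $\lambda_i$ with $i<N$}

\subsection{Subsolutions do not blow up}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the origin so that $B_R\subset\Omega$ and $|x_0|=R$. Since $p>1$, there is $K>0$ such that
\begin{equation}\label{K}
t^p-\frac{2t}{R}>C\qquad\text{for all }t\ge K.
\end{equation}
It suffices to prove that
\begin{equation}\label{bound}
u(z)-K|z|\le\max_{\ol B_{R/2}}u\qquad\text{for all }z\in B_R.
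\end{equation}
Suppose that this fails at some $z$. Fix $r\in(|z|,R)$ and, for $m>0$, set
\[
\varphi(x)=K|x|+m\big((|x|-|z|)^+\big)^3.
\]
The value $(u-\varphi)(z)=u(z)-K|z|$ does not depend on $m$. It exceeds every value of $u-\varphi$ on $\ol B_{R/2}$, because $\varphi\ge0$. For $m$ large it also exceeds every value on $\partial B_r$, because $u$ is bounded above there. Hence $u-\varphi$ attains its maximum over $\ol B_r$ at a point $\hat x$ with $R/2<|\hat x|<r$. The radial derivative $t$ of $\varphi$ at $\hat x$ is at least $K$, and by \eqref{rad}
\[
C\ge-\lambda_i(D^2\varphi(\hat x))+|D\varphi(\hat x)|^p\ge-\frac{2t}{R}+t^p.
\]
This contradicts \eqref{K}.
\end{proof}

\subsection{On the interior sphere condition}\label{discs}
The proof uses only $i$ of the $N-1$ directions tangent to the sphere. The others can be penalized, as is done when subsolutions are restricted to subspaces (compare \cite{HL} and \cite[Remark 2.2]{BGI}).

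\begin{pro}\label{disc}
Let $p>1$ and $i<N$. Every subsolution $u\in\USC(\Omega)$ of \eqref{eq} is bounded above on every set $\mathcal D\subset\Omega$ which is an open ball of an affine subspace of dimension $i+1$.
\end{pro}

\begin{proof}
Choose orthonormal coordinates $x=(x',x'')\in\R^{i+1}\times\R^{N-i-1}$ in which $\mathcal D=\{|x'|<R,\ x''=0\}$. Take $K$ as in \eqref{K} and $\delta>0$ with $Q=\{|x'|\le R/2,\ |x''|\le\delta\}\subset\Omega$. Suppose that $u(z)-K|z|>\max_Qu$ for some $z\in\mathcal D$. Fix $r\in(|z|,R)$ and $\eta\in(0,\delta]$ with $T=\{|x'|\le r,\ |x''|\le\eta\}\subset\Omega$, and set
\[
\varphi(x)=K|x'|+m\big((|x'|-|z|)^+\big)^3+m|x''|^2.
\]
For $m$ large, $u-\varphi$ is larger at $z$ than anywhere on $Q\cup\partial T$. So its maximum over $T$ is attained at an interior point $\hat x$ with $|\hat x'|>R/2$. There $|D\varphi|\ge t:=|D_{x'}\varphi|\ge K$, and $t/|\hat x'|$ is an eigenvalue of $D^2\varphi$ of multiplicity at least $i$. Thus $C\ge t^p-2t/R$, against \eqref{K}.
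\end{proof}

In a cube, for instance, this excludes blow-up at relative interior points of the faces of dimension at least $i$, whereas interior spheres exist only on the facets. For $p\le2$ the dimension $i+1$ cannot be lowered.

\begin{exa}
Let $p\in(1,2]$, $k=N-i+1$ and $\Omega=(0,\infty)^k\times\R^{i-1}$. This set contains an $i$-dimensional disc with the origin on its rim. Put $s=x_1+\dots+x_k$ and
\[
u(x)=-\varepsilon\sum_{j=1}^k\log(s+x_j),\qquad\varepsilon=\frac1{4k^2(k+3)}.
\]
The vectors $a_j=D(s+x_j)$ satisfy $|a_j|^2=k+3$, and $\sum_ja_j\otimes a_j\ge I$ on $\R^k\times\{0\}$. Since $s\le s+x_j\le2s$, we get
\[
\lambda_i(D^2u)\ge\frac{\varepsilon}{4s^2}\ge|Du|^2\ge|Du|^p-1.
\]
So $u$ is a subsolution of \eqref{eq} with $C=1$, and $u(x)\to+\infty$ as $x\to0$.
\end{exa}

\section{The case $\lambda_N$}\label{top}

Throughout this section $\Omega$, $p$ and $f$ are as in Theorem \ref{dich}, and $d$ is the distance to $\partial\Omega$. We use two standard facts.
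\begin{itemize}
\item \emph{Stability} \cite[Section 6]{CIL}. If $G[v_n]=g_n$, and the continuous functions $v_n,g_n$ converge locally uniformly to $v,g$, then $G[v]=g$.
\item \emph{Comparison} \cite[Sections 3 and 5.C]{CIL}. Let $\gamma\ge0$ and $g_1,g_2\in C(\Omega)$. Let $u\in\USC(\Omega)$ and $v\in\LSC(\Omega)$ satisfy $G[u]+\gamma u\le g_1$ and $G[v]+\gamma v\ge g_2$. If the maximum points of $u-v$ form a nonempty compact subset of $\Omega$, then $\gamma(u-v)\le g_1-g_2$ at one of them.
\end{itemize}

\subsection{Two a priori estimates}
Testing $u_\gamma$ with constants at a positive maximum or a negative minimum gives $\gamma\|u_\gamma\|_\infty\le\|f\|_\infty$. Set
\[
M=2\|f\|_\infty,\qquad v_\gamma=u_\gamma+m_\gamma,\qquad w_\gamma=e^{-2v_\gamma}.
\]
Then $-M\le G[v_\gamma]\le M$ in $\Omega$, and $\max_{\ol\Omega}w_\gamma=1$. Let $\rho>0$ be a uniform exterior sphere radius for $\Omega$, and from now on let $K\ge1$ satisfy $K^p-K/\rho>M$.

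The first estimate uses the logarithmic barrier of \cite[Proposition 2.3]{BGI}. In the Hopf--Cole type variable $w_\gamma$ this barrier is a cone, so one can argue globally, as for the infinity Laplacian \cite{CEG}.

\begin{pro}\label{lip}
For every $\gamma>0$, the function $w_\gamma$ is $2K$-Lipschitz on $\ol\Omega$.
\end{pro}

\begin{proof}
Let $\xi\in\partial\Omega$ and let $B_\rho(z)$ be an exterior ball at $\xi$. The cone $\varphi_\xi(x)=K(|x-z|-\rho)$ is nonnegative on $\ol\Omega$, and $G[\varphi_\xi]\ge K^p-K/\rho>M$ in $\Omega$. So $u_\gamma-\varphi_\xi$ has no positive maximum, and for $y\in\ol\Omega$
\begin{equation}\label{upper}
u_\gamma(y)\le\varphi_\xi(y)\le K|y-\xi|.
\end{equation}
It follows that
\begin{equation}\label{bdry}
w_\gamma(\xi)-w_\gamma(y)=e^{-2m_\gamma}\big(1-e^{-2u_\gamma(y)}\big)\le2K|y-\xi|.
\end{equation}

Now fix $y\in\ol\Omega$ and put $q(x)=w_\gamma(y)+2K|x-y|$ and $\psi=-\frac12\log q$. We must show that $w_\gamma\le q$, that is, $v_\gamma\ge\psi$. This holds at $y$, and on $\partial\Omega$ by \eqref{bdry}. If it fails elsewhere, then $v_\gamma-\psi$ has a negative minimum at a point of $\Omega\setminus\{y\}$. At that point $q<w_\gamma\le1$, so $t:=|D\psi|=K/q>K$. The second radial derivative of $\psi$ equals $2t^2$, and $p\le2$ gives
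\begin{equation}\label{log}
G[\psi]\le-2t^2+t^p\le-t^p<-M.
\end{equation}
This contradicts $G[v_\gamma]\ge-M$.
\end{proof}

\begin{rem}
The same barriers give the existence of $u_\gamma$. The function $\inf_\xi\varphi_\xi$ is a supersolution of \eqref{DP}. With $a=\|f\|_\infty/\gamma$, the computation \eqref{log} applies to $\psi_\xi(x)=-\frac12\log(1+2Ke^{2a}|x-\xi|)$ wherever $\psi_\xi\ge-a$, so $\sup_\xi\max\{\psi_\xi,-a\}$ is a subsolution. Both functions are Lipschitz and vanish on $\partial\Omega$. Comparison and Perron's method \cite[Theorem 4.1]{CIL} then yield a unique solution.
\end{rem}

The second estimate comes from the usual explosive barrier of \cite{LL}; see also \cite[Lemma 4.3 and Remark 4.5]{AT}.

\begin{pro}\label{spread}
Let $0<r<R$, $\ol B_R(y)\subset\Omega$ and $\beta=1/(p-1)$. There is $A=A(p,M,r,R)$ such that, for every $\gamma>0$,
\[
v_\gamma(x)\le\max_{\ol B_r(y)}v_\gamma+A(R-|x-y|)^{-\beta}\qquad\text{for }x\in B_R(y).
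\]
\end{pro}

\begin{proof}
Put $s=R-|x-y|$, $\varphi=As^{-\beta}$ and $t=|D\varphi|=A\beta s^{-\beta-1}$. In the annulus $r<|x-y|<R$ we have $\lambda_N(D^2\varphi)\le\kappa t/s$ with $\kappa=\max\{R/r,\beta+1\}$, and $t^{p-1}\ge(A\beta/R)^{p-1}/s$. Since $t/s\ge A\beta R^{-\beta-2}$, for $A$ large
\[
G[\varphi]\ge\frac ts\Big(\big(A\beta/R\big)^{p-1}-\kappa\Big)>M
\]
in the annulus. The function $v_\gamma-\varphi$ tends to $-\infty$ at $\partial B_R(y)$, so it attains its maximum over $B_R(y)$, necessarily in $\ol B_r(y)$.
\end{proof}

\subsection{The ergodic dichotomy}

\begin{proof}[Proof of Theorem \ref{dich}]
Take any sequence $\gamma_n\to0^+$. By Proposition \ref{lip} and the Arzel\`a--Ascoli theorem, along a subsequence
\[
w_{\gamma_n}\to w\ \text{ uniformly on }\ol\Omega,\qquad m_{\gamma_n}\to m\in[0,+\infty],\qquad\gamma_nm_{\gamma_n}\to c\in[0,\|f\|_\infty].
\]
The limit $w$ is continuous, $\max_{\ol\Omega}w=1$, and $w=e^{-2m}$ on $\partial\Omega$.

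The set $P=\{x\in\Omega:w(x)>0\}$ is open and nonempty. If $y\in P$, the functions $v_{\gamma_n}$ are uniformly bounded on a small ball around $y$. By Proposition \ref{spread} they are then bounded at each point of $B_{d(y)}(y)$, so this ball lies in $P$. Hence $P$ is closed in $\Omega$, and $P=\Omega$.

Consequently $v_{\gamma_n}\to v:=-\frac12\log w$ and $\gamma_nu_{\gamma_n}=\gamma_nv_{\gamma_n}-\gamma_nm_{\gamma_n}\to-c$, locally uniformly in $\Omega$. By stability, $G[v]=f+c$. There are two cases.
\begin{itemize}
\item If $m<+\infty$, then $c=0$ and $w>0$ on $\ol\Omega$. So $u_{\gamma_n}\to v-m$ uniformly, and $v-m$ solves (DP$_0$).
\item If $m=+\infty$, then $w=0$ on $\partial\Omega$. So $v$ solves \eqref{E} and $\min_\Omega v=0$.
\end{itemize}

Under the hypothesis of a), the function $\underline u-\|\underline u\|_\infty$ is a subsolution of \eqref{DP}, and comparison gives $m_\gamma\le2\|\underline u\|_\infty$. Together with \eqref{upper} this bounds $u_\gamma$, and the first case occurs. Under the hypothesis of b), the first case is impossible whichever sequence we start from. Therefore $m_\gamma\to+\infty$ and the second case occurs.
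\end{proof}

For completeness we add the existence and uniqueness of the ergodic constant. Here the argument is that of \cite{LL} and \cite[Theorem 5.7]{BGI}.

\begin{cor}
Problem \eqref{E} has a solution for exactly one $c\in\R$.
\end{cor}

\begin{proof}
Modify the barrier $\varphi$ of Proposition \ref{spread} near $y$ to make it $C^2$. Then $G[\varphi]$ is bounded below in $B_R(y)$, and $u-\varphi$ has a maximum there for every $u\in C(\Omega)$. So (DP$_0$) with source $f-\mu$ has no solution when the constant $\mu$ is large, and Theorem \ref{dich} b) gives existence.

Let $h$ be a primitive of $-((p-1)s)^{-1/(p-1)}$ on $s>0$. Then $h''=|h'|^p$, and both $h$ and $h''/|h'|$ tend to $+\infty$ at $0$. Near $\partial\Omega$, the matrix $D^2d$ is bounded and annihilates the unit vector $Dd$. Hence, for $a>0$,
\[
G[a\,h(d\pm\sigma)]=(a^p-a)\,|h'(d\pm\sigma)|^p
\]
wherever $d$ and $d\pm\sigma$ are positive and small. Let $v$ solve \eqref{E}, let $0<a<1<b$, and take $\delta$ small and $0<\sigma<\delta$. By the last formula, the maximum of $v-b\,h(d-\sigma)$ over $\{\sigma<d\le\delta\}$ and the minimum of $v-a\,h(d+\sigma)$ over $\{0<d\le\delta\}$ are attained on $\{d=\delta\}$. Letting $\sigma\to0$ gives $a\,h(d)-O(1)\le v\le b\,h(d)+O(1)$. Since $a$ and $b$ are arbitrary, $v/h(d)\to1$ at $\partial\Omega$.

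Now let $(v_1,c_1)$ and $(v_2,c_2)$ be two solution pairs and let $0<\theta<1$. Then $\theta v_1-v_2\to-\infty$ at $\partial\Omega$, and $G[\theta v_1]\le\theta(f+c_1)$. By comparison, $\theta(f+c_1)\ge f+c_2$ at some point. As $f$ is bounded, letting $\theta\to1$ gives $c_1\ge c_2$, and by symmetry $c_1=c_2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AT} S. N. Armstrong, H. V. Tran, \emph{Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann. 361 (2015), 647--687; arXiv:1310.4566.

\bibitem{BDL} I. Birindelli, F. Demengel, F. Leoni, \emph{Ergodic pairs for singular or degenerate fully nonlinear operators}, ESAIM Control Optim. Calc. Var. 25 (2019), Art. 75.

\bibitem{BGI} I. Birindelli, G. Galise, H. Ishii, \emph{Balance between degenerate elliptic operators and coercive Hamiltonians}, arXiv:2608.02198 (2026).

\bibitem{BGR} I. Birindelli, G. Galise, A. Rodr\'iguez, \emph{Existence issues for a large class of degenerate elliptic equations with nonlinear Hamiltonians}, arXiv:2004.07189 (2020).

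\bibitem{CEG} M. G. Crandall, L. C. Evans, R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{HL} F. R. Harvey, H. B. Lawson, Jr., \emph{The restriction theorem for fully nonlinear subequations}, Ann. Inst. Fourier 64 (2014), 217--265; arXiv:1101.4850.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}, Math. Ann. 283 (1989), 583--630.

\bibitem{Por} A. Porretta, \emph{The ``ergodic limit'' for a viscous Hamilton--Jacobi equation with Dirichlet conditions}, Rend. Lincei Mat. Appl. 21 (2010), 59--78.

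\end{thebibliography}

\end{document}
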